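\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{From higher order free cumulants to the cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating functions of higher order free moments and cumulants are related by a sum over bipartite trees, found by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin through Fock space computations. Lionni reduced a combinatorial derivation to a family of identities for planar non-separable hypermaps, and completed it at third order. We give a short combinatorial proof at all orders. A sorting procedure turns a partitioned permutation into a collection of lattice paths, the leading order condition says that these paths are joined along a tree, and the cycle lemma counts the result. No enumeration of hypermaps is needed. Lionni's formula, and the identities he expected, are recovered afterwards.
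\end{abstract}

\tableofcontents

\section{Introduction}

At first order, the limiting moments of a large random matrix and its free cumulants are related by a sum over non-crossing partitions. For their generating functions this becomes the equation $C_1(XM_1(X))=M_1(X)$ \cite{Voicu,Spei}, on which most computations in free probability rest.

At order $p$, the moments are the rescaled limits of the joint classical cumulants of $p$ traces, and the sum runs over partitioned permutations \cite{CMSS}. The corresponding functional relation was obtained in \cite{CMSS} for $p=2$, and by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS} for all $p$. Their proof extends the problem to all genera, rewrites it with monotone Hurwitz numbers, applies the semi-infinite wedge techniques of \cite{BDKS}, and extracts the planar part. Hock \cite{Hock} simplified the formula, and derived it for the correlators of topological recursion assuming that two loop insertion operators commute; see \cite{ABDKS} for that setting in all genera. Lionni \cite{Lionni} gave the form of the relation used below, and a combinatorial proof of a second tree formula, whose weights count planar non-separable hypermaps. The two formulas agree through cancellations, which he verified for $p=3$ with computer algebra and in part for $p=4$. We know of no earlier combinatorial proof for $p\ge4$.

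In this paper we prove the relation (Thm.~\ref{thm:main}) directly from the moment-cumulant formula. In Sec.~\ref{sec:trees}, a permutation is encoded by $p$ lattice paths, some of whose steps are linked in pairs. The partitioned permutations that contribute are exactly those for which the links and the blocks join the paths along a tree. No link then joins a path to itself, so each path can be rotated freely, and the cycle lemma gives the coefficients (Sec.~\ref{sec:coeff}). The term $Y_1Y_2/(Y_1-Y_2)^2$, which in \cite{Lionni} is what survives the cancellations, is here the generating function of one link. Two residue computations then give the functional relation (Sec.~\ref{sec:gf}). The proof is self-contained and ends there. Sec.~\ref{sec:hyper} is a complement, which reproves the hypermap formula and deduces the cancellations at all orders.

The tools have a history. Paths with paired steps are, up to conventions, the ribbon paths of Moll \cite{Moll} (see also \cite{CDM}), which come from the Lax operator of Nazarov and Sklyanin \cite{NS}. Our encoding is a bijective form, for permutations, of the edge by edge decomposition of maps used by Chapuy and Do\l\k{e}ga \cite{CD}, and Moll already relates ribbon paths to their maps. Behind it lies the factorization of a permutation into strictly monotone transpositions, which also appears in \cite{BCGLS}. Xu \cite{Xu} recently recovered the second order relation from \L ukasiewicz paths. The use of the cycle lemma for Lagrange inversion, which is the case $p=1$ below, is due to Raney \cite{Raney}. Our contribution is to apply these tools to partitioned permutations and to show that they give every order at once.

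\section{Context}

\subsection{Notations}

We follow the notations of \cite{Lionni}. For $\tau\in S_n$, $\#(\tau)$ is the number of cycles and $\Pi(\tau)$ is the partition of $\{1,\dots,n\}$ into cycles. Partitions are ordered by refinement, with join $\vee$ and largest element $1_n$, and $\#(\pi)$ is the number of blocks. For positive integers $\lambda=(\lambda_1,\dots,\lambda_p)$ with sum $n$, we cut $\{1,\dots,n\}$ into consecutive intervals $W_1,\dots,W_p$ of sizes $\lambda_1,\dots,\lambda_p$. The permutation $\gamma_\lambda$ has these intervals, in increasing order, as its cycles.

We write $(m)_k=m(m-1)\cdots(m-k+1)$ for $k\ge0$, and $(m)_{-1}=1/(m+1)$. The symbol $\Res$ denotes the coefficient of $Y^{-1}$, or of $(Y_1\cdots Y_p)^{-1}$ for several variables.

\subsection{Bipartite trees}

Let $\cG_p$ be the set of bipartite trees with white vertices $1,\dots,p$ and unlabeled black vertices of valency at least two. A black vertex is identified with the set $I$ of its neighbors, and $\cI(T)$ is the set of black vertices of $T$. The valency of the white vertex $i$ is $d_i=d_i(T)$. The only element of $\cG_1$ is a single white vertex.

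\subsection{Higher order free cumulants}

Let $\kappa_{a_1,\dots,a_q}$, for $q\ge1$ and $a_i\ge1$, be arbitrary complex numbers, symmetric in their indices. For $\pi\ge\Pi(\tau)$, let $\kappa(\pi,\tau)$ be the product over the blocks of $\pi$ of $\kappa_{a_1,\dots,a_q}$, where $a_1,\dots,a_q$ are the lengths of the cycles of $\tau$ in the block. For $\gamma\in S_n$, set
\begin{equation}\label{eq:Delta}
\Delta(\gamma;\pi,\tau)=n+\#(\tau)-2\#(\pi)-\#(\gamma\tau^{-1})-\#(\gamma)+2\#(\pi\vee\Pi(\gamma)).
\end{equation}
The pair $(\pi,\tau)$ is \emph{admissible} for $\gamma$ if $\pi\ge\Pi(\tau)$, $\pi\vee\Pi(\gamma)=1_n$ and $\Delta(\gamma;\pi,\tau)=0$. The moment-cumulant formula $\varphi=\kappa\star\zeta$ of \cite{CMSS}, which defines the cumulants from the moments and conversely, reads
\begin{equation}\label{eq:mc}
\varphi_{\lambda_1,\dots,\lambda_p}=\sum_{(\pi,\tau)\text{ admissible for }\gamma_\lambda}\kappa(\pi,\tau).
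\end{equation}
(The connectivity condition there involves $\pi\vee\Pi(\gamma\tau^{-1})$, which equals $\pi\vee\Pi(\gamma)$ because $\pi\ge\Pi(\tau)$.)

Let $\Gamma(\gamma,\pi)$ be the bipartite graph whose white vertices are the cycles of $\gamma$ and whose black vertices are the blocks of $\pi$, with one edge for each $t\in\{1,\dots,n\}$, joining the cycle and the block that contain $t$. Its components correspond to the blocks of $\pi\vee\Pi(\gamma)$.

\subsection{The relations to be proved}

The generating functions are
\[
M_p=\delta_{p,1}+\sum_{\lambda_i\ge1}\varphi_{\lambda_1,\dots,\lambda_p}X_1^{\lambda_1}\cdots X_p^{\lambda_p},\qquad
C_q=\delta_{q,1}+\sum_{a_i\ge1}\kappa_{a_1,\dots,a_q}Y_1^{a_1}\cdots Y_q^{a_q},
\]
and we put $C_q^+=C_q+\delta_{q,2}\,Y_1Y_2/(Y_1-Y_2)^2$. For $p\ge 2$, $T\in\cG_p$ and a function $F$ of $Y_1,\dots,Y_p$, we substitute $Y_i=X_iM_1(X_i)$ and define
\[
\cO_T[F]=\Bigl(\prod_{i=1}^pX_i^{d_i-1}\frac{\partial^{d_i-1}}{\partial X_i^{d_i-1}}\Bigr)\Bigl\{F\,\prod_{i=1}^p\frac{\mathrm dY_i/\mathrm dX_i}{M_1(X_i)^{d_i}}\Bigr\}.
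\]

\begin{theorem}[\cite{BCGLS}, in the form of {\cite[Thm.~2.7]{Lionni}}]\label{thm:main}
We have $C_1(XM_1(X))=M_1(X)$, and for every $p\ge2$,
\begin{equation}\label{eq:main}
M_p(X_1,\dots,X_p)+\delta_{p,2}\frac{X_1X_2}{(X_1-X_2)^2}=\sum_{T\in\cG_p}\cO_T\Bigl[\prod_{I\in\cI(T)}C^+_{|I|}(Y_I)\Bigr],
\end{equation}
where $Y_I=\{Y_i\}_{i\in I}$.
\end{theorem}

Both sides of \eqref{eq:main} are formal power series divided by powers of the $X_i-X_j$. Such fractions are determined by their expansion in $X_j/X_i$ for $i<j$, and it is these expansions that we compare. This amounts to reading
\begin{equation}\label{eq:link}
\frac{1}{(Y_i-Y_j)^2}=\sum_{c\ge1}c\,Y_i^{-c-1}Y_j^{c-1}\qquad(i<j).
\end{equation}

\section{From permutations to trees}\label{sec:trees}

We fix $\lambda$ and write $\gamma=\gamma_\lambda$.

\subsection{Encoding by paths}

A \emph{path} is a finite sequence of integers, called \emph{steps}, with sum $-1$. It is \emph{positive} if all its partial sums but the last are non-negative. A step $a-1$ with $a\ge1$ is a \emph{rise of size $a$}. A step $-c-1$ with $c\ge0$ is a \emph{fall of size $c$}.

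A \emph{system} consists of $p$ positive paths with $\lambda_1+1,\dots,\lambda_p+1$ steps, read one after the other, in which each fall of size $c\ge1$ is \emph{linked} to a later rise of size $c$. Different falls are linked to different rises, and each link of size $c$ carries a \emph{mark} in $\{1,\dots,c\}$. The rises that are not linked are \emph{free}.

\begin{proposition}\label{prop:bij}
There is a bijection between permutations $\tau\in S_n$ and systems, with the following properties.
\begin{enumerate}
\item[(a)] The cycles of $\tau$ correspond to the free rises, the length of the cycle being the size of the rise. The rise is in path $i$ if the smallest element of the cycle is in $W_i$.
\item[(b)] If $t\in W_j$ and the rise of the cycle of $t$ is in path $i$, then paths $i$ and $j$ are equal or joined by a chain of links.
\item[(c)] If a link joins paths $i$ and $j$, then $W_i$ and $W_j$ lie in the same block of $\Pi(\gamma)\vee\Pi(\tau)$.
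\item[(d)] The number of falls of size $0$ is $\#(\gamma\tau^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{From permutations to systems.} Regard $1,\dots,n$ as beads. We keep a \emph{pool} of necklaces, initially the cycles of $\tau$, and a \emph{stack}, which is a word $v$, initially empty. We remove the beads $t=1,\dots,n$ in this order, by one of two moves.
\begin{itemize}
\item If $t$ is on a necklace $(t\,u_1\cdots u_{a-1})$ of the pool, take this necklace out, and replace the stack $v$ by $u_1\cdots u_{a-1}v$. Record a rise of size $a$.
\item If $t$ is in the stack, write the stack as $u_1\cdots u_c\,t\,v$ and replace it by $v$. If $c\ge1$, put the necklace $(u_1\cdots u_c)$ in the pool. Record a fall of size $c$.
\end{itemize}
After the last bead of each $W_i$, we make a \emph{closing move}: empty the stack $u_1\cdots u_c$, put $(u_1\cdots u_c)$ in the pool if $c\ge1$, and record a fall of size $c$.

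The $\lambda_i+1$ steps recorded for $W_i$ form a positive path, since their partial sums are the successive heights of the stack, except for the last one, which is $-1$. A necklace $(u_1\cdots u_c)$ created at a fall is taken out at a later rise, to remove some bead $u_k$. We link these two steps and give the link the mark $k$.

\smallskip\noindent\emph{From systems to permutations.} Given a system, run the same procedure with blank beads. Start with one necklace of $a$ beads, one of them distinguished, for each free rise of size $a$. The system now dictates each move. A free rise removes the distinguished bead of its necklace. A linked rise removes the marked bead of the necklace created at its fall. A fall of size $c$ which does not end a path removes the $(c+1)$th bead of the stack, and this bead exists by positivity. The last step of a path is a closing move of the right size, because the path has sum $-1$. At the end the pool and the stack are empty, so every bead has been removed. Write $t$ on the $t$th bead removed. The initial necklaces are then the cycles of a permutation, and it is the only one that produces the given system.

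\smallskip\noindent\emph{The four properties.} Property (a) holds by construction. For (b), follow the bead $t$: it first leaves the pool during path $i$, it is removed during path $j$, and it passes from one path to another only on the necklace of a link.

For (c) and (d), define at each moment a permutation $\tau'\in S_n$. Its cycles are the cycles $W_1,\dots,W_{i-1}$ of $\gamma$ already closed, the necklaces in the pool, and the cycle $(s\ s{+}1\cdots e\ v)$, where $s,\dots,e$ are the beads of $W_i$ removed so far and $v$ is the stack. Thus $\tau'=\tau$ at the start and $\tau'=\gamma$ at the end. The first move of each path does not change $\tau'$. Each of the $n$ other moves follows the removal of a bead $e$, and acts as follows:
\[
\begin{array}{lrcl}
\text{rise:}&(s\cdots e\ v)(t\,u_1\cdots u_{a-1})&\to&(s\cdots e\ t\,u_1\cdots u_{a-1}\,v),\\
\text{fall:}&(s\cdots e\ u_1\cdots u_c\,t\,v)&\to&(s\cdots e\ t\,v)(u_1\cdots u_c),\\
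\text{closing:}&(s\cdots e\ u_1\cdots u_c)&\to&(s\cdots e)(u_1\cdots u_c).
\end{array}
\]
For a fall of size $0$, closing or not, nothing changes. In all other cases $\tau'(e)\ne\gamma(e)$, and $\tau'$ is multiplied on the left by the transposition of $\tau'(e)$ and $\gamma(e)$.

By induction, $\tau'$ therefore preserves each block of $\Pi(\gamma)\vee\Pi(\tau)$. The necklace of a link is cut from a cycle of $\tau'$ that meets $W_i$, and it contains a bead of $W_j$. This gives (c). Moreover, each transposition detaches $e$ from its cycle of $\gamma^{-1}\tau'$ as a new fixed point, so it raises $\#(\gamma^{-1}\tau')$ by one. This number goes from $\#(\gamma\tau^{-1})$ to $n$. Hence exactly $\#(\gamma\tau^{-1})$ of the $n$ moves change nothing, which is (d).
\end{proof}

\paragraph{Example.} Take $\gamma=(1\,2\,3)(4\,5)$ and $\tau=(1\,4\,5\,2)(3)$. Removing $1$ gives the stack $4\,5\,2$. Removing $2$ empties it and puts $(4\,5)$ in the pool, where it stays until $4$ is removed. The two paths are $(3,-3,0,-1)$ and $(1,-1,-1)$, and the step $-3$ is linked to the step $1$, with mark $1$. The free rises $3$ and $0$ stand for the two cycles of $\tau$. There are three steps $-1$, and $\gamma\tau^{-1}=(1\,3)(2\,4)(5)$ has three cycles.

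\subsection{The tree condition}

By (a), a partition $\pi\ge\Pi(\tau)$ is the same thing as a partition of the free rises. To a system with such a partition we associate a bipartite graph $G$. It has a white vertex for each path, and a black vertex for each block of $\pi$ and for each link. Every step other than a fall of size $0$ gives an edge, which joins its path to its block or to its link.

\begin{proposition}\label{prop:tree}
The pair $(\pi,\tau)$ is admissible if and only if $G$ is a tree.
\end{proposition}

\begin{proof}
By (a) and (b), the two ends of an edge of $\Gamma(\gamma,\pi)$ are connected in $G$. By (a) and (c), two vertices joined in $G$ by a free rise or by a link are connected in $\Gamma(\gamma,\pi)$. So $G$ is connected if and only if $\pi\vee\Pi(\gamma)=1_n$. Assume this, and let $m$ be the number of links. Then $G$ has $E=\#(\tau)+2m$ edges and $V=p+\#(\pi)+m$ vertices. Counting all the steps and using (d) gives $n+p=E+\#(\gamma\tau^{-1})$. Substituting in \eqref{eq:Delta},
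\[
\Delta(\gamma;\pi,\tau)=E+\#(\tau)-2\#(\pi)-2p+2=2(E-V+1).\qedhere
\]
\end{proof}

\section{Functional relations}\label{sec:funct}

\subsection{The coefficients}\label{sec:coeff}

Put $x(Y)=C_1(Y)/Y$ and $\omega_I=C^+_{|I|}(Y_I)/\prod_{i\in I}Y_i$, expanded by \eqref{eq:link}, and define
\begin{equation}\label{eq:R}
R(\lambda)=\sum_{T\in\cG_p}\Res\ \prod_{i=1}^p(\lambda_i)_{d_i-1}\,x(Y_i)^{\lambda_i+1-d_i}\prod_{I\in\cI(T)}\omega_I .
\end{equation}
For $p\ge2$ this makes sense for all $\lambda\in\ZZ^p$. Indeed, $\prod_IC^+_{|I|}$ is a power series in $Y_1,Y_2/Y_1,\dots,Y_p/Y_{p-1}$, and its monomial $\prod_iY_i^{k_i}$ contributes only if $k_i\le\lambda_i$ for all $i$. This leaves finitely many terms, so we may always compute one monomial at a time.

\begin{theorem}\label{thm:coeff}
For $p\ge1$ and $\lambda_1,\dots,\lambda_p\ge1$, we have $\varphi_\lambda=R(\lambda)$.
\end{theorem}

\begin{proof}
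By Props.~\ref{prop:bij} and~\ref{prop:tree}, $\varphi_\lambda$ counts the partitioned systems whose graph is a tree, a block of free rises of sizes $a_1,\dots,a_q$ having weight $\kappa_{a_1,\dots,a_q}$. A tree has no double edge, so each link joins two different paths. The requirement that the rise come later then only says that the fall is in the path of smaller index. It is unaffected if the steps of a path are shifted cyclically, and so are the graph and the weight.

Now a path with $\ell$ steps is positive after exactly one of its $\ell$ cyclic shifts. This is the cycle lemma: if $S_1,\dots,S_\ell=-1$ are the partial sums, the shift that starts after step $k$ is positive exactly when $S_j>S_k$ for $j<k$ and $S_j\ge S_k$ for $j>k$, that is, when $k$ is the first index at which $S_k$ is minimal. We may therefore drop the positivity condition, and divide by $\prod_i(\lambda_i+1)$.

Erasing the black leaves of $G$ leaves a tree $T\in\cG_p$. Fix $T$, and give a step $k$ of path $i$ the factor $Y_i^k$, so that $\Res$ imposes that each path has sum $-1$. The remaining choices are independent.
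\begin{itemize}
\item The $d_i$ edges of $T$ at $i$ take distinct positions in path $i$. There are $(\lambda_i+1)_{d_i}=(\lambda_i+1)\,(\lambda_i)_{d_i-1}$ ways to choose them.
\item Each of the $\lambda_i+1-d_i$ other positions holds a fall of size $0$, or a free rise that is alone in its block. It contributes $Y_i^{-1}+\sum_{a\ge1}\kappa_aY_i^{a-1}=x(Y_i)$.
\item A black vertex $I$ of $T$ is either a block, contributing $\sum\kappa_{\{a_i\}}\prod_{i\in I}Y_i^{a_i-1}$, or, when $I=\{i<j\}$, a link with its mark, contributing $\sum_{c\ge1}c\,Y_i^{-c-1}Y_j^{c-1}$. The total is $\omega_I$.
\end{itemize}
Multiplying these and dividing by $\prod_i(\lambda_i+1)$ gives \eqref{eq:R}.
\end{proof}

\subsection{The generating functions}\label{sec:gf}

We now prove Thm.~\ref{thm:main}. Let $Y(X)$ be the compositional inverse of $X=1/x(Y)=Y/C_1(Y)$. We use the change of variables $\Res_Yf(Y)=\Res_Xf(Y(X))\,Y'(X)$, valid for any formal Laurent series $f$.

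\paragraph{First order.} By Thm.~\ref{thm:coeff}, $\varphi_n=\frac1{n+1}\Res_Yx^{n+1}=\frac1{n+1}\Res_XX^{-n-1}Y'(X)$, which is the coefficient of $X^{n+1}$ in $Y(X)$. Hence $Y=XM_1(X)$, and $C_1(Y)=Y/X=M_1(X)$.

\paragraph{Higher orders.} For all integers $m,d,k$, the same change of variables gives
\[
\Res_Y\,x^{m+1-d}\,Y^{k-d}=\Res_X\,X^{-m-1}\,\frac{Y'(X)}{M_1(X)^d}\,Y(X)^k .
\]
Also, $X^{d-1}\partial_X^{d-1}$ multiplies $X^m$ by $(m)_{d-1}$. Applying this in each variable shows that, for every $\lambda\in\ZZ^p$, $R(\lambda)$ is the coefficient of $\prod_iX_i^{\lambda_i}$ on the right side of \eqref{eq:main}. Thm.~\ref{thm:coeff} thus proves \eqref{eq:main} for the monomials with all $\lambda_i\ge1$. The following lemma treats all the others, and so completes the proof.

\begin{lemma}\label{lem:neg}
Let $p\ge2$, and suppose that $\lambda_i\le0$ for some $i$. Then $R(\lambda)=0$, except that $R(-c,c)=c$ for $p=2$ and $c\ge1$.
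\end{lemma}

\begin{proof}
If $\lambda_p\le0$, then $R(\lambda)=0$, because each $C^+_{|I|}(Y_I)$ with $p\in I$ has only positive powers of $Y_p$. It is therefore enough to show that, if $\lambda'$ is obtained from $\lambda$ by exchanging $\lambda_i$ and $\lambda_{i+1}$, then
\begin{equation}\label{eq:swap}
R(\lambda)-R(\lambda')=\delta_{p,2}\,\delta_{\lambda_1+\lambda_2,0}\,\lambda_2 .
\end{equation}
Exchange the labels $i$ and $i+1$ in the formula for $R(\lambda')$. This gives the formula for $R(\lambda)$, except that $(Y_i-Y_{i+1})^{-2}$ is expanded the other way. So the difference is a sum over the trees that have the black vertex $\{i,i+1\}$, with the weight of this vertex replaced by $\sum_{c\in\ZZ}c\,Y_i^{-c-1}Y_{i+1}^{c-1}$. The residue of $u(Y_i)\,w(Y_{i+1})$ times this weight is $\Res\,u'w$.

Group these trees according to the tree obtained by merging $i$, $i+1$ and that black vertex into one white vertex. Let $d$ be the valency of the merged vertex; it is $0$ only for $p=2$. The trees in a group correspond to the subsets $S\subset\{1,\dots,d\}$, which say which of the $d$ edges go to $i$. Choose a monomial in the weight of each remaining black vertex, and let $f_1(Y),\dots,f_d(Y)$ be the powers of the merged variable carried by these $d$ edges. Up to a factor that depends only on the other variables, the group contributes
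\[
\sum_S\Res\Bigl((\lambda_i)_{|S|}\,x^{\lambda_i-|S|}\prod_{k\in S}f_k\Bigr)'\,(\lambda_{i+1})_{d-|S|}\,x^{\lambda_{i+1}-d+|S|}\prod_{k\notin S}f_k .
\]
Put $z=x+\epsilon_1f_1+\dots+\epsilon_df_d$ with formal parameters $\epsilon_k$, and $r=\lambda_i+\lambda_{i+1}-1$. The sum above is the coefficient of $\epsilon_1\cdots\epsilon_d$ in $\Res\,(z^{\lambda_i})'z^{\lambda_{i+1}}=\lambda_i\Res\,z^rz'$. For $d\ge1$ it vanishes, since $\partial_{\epsilon_1}(z^rz')=(z^rf_1)'$ has no residue. For $d=0$ it equals $\lambda_1\Res\,x^rx'=-\lambda_1\delta_{r,-1}$, since $x$ has a simple pole. This is \eqref{eq:swap}.
\end{proof}

\section{Non-separable hypermaps and simplifications}\label{sec:hyper}

We finally recover the second tree formula, which is \cite[Thms.~4.1 and 4.2]{Lionni}. Its first half is the count of Sec.~\ref{sec:coeff} without links. Its second half rests, as in \cite{Lionni}, on Tutte's decomposition into non-separable components \cite{Tutte}.

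\subsection{Bipartite maps}

The pair $(\gamma,\tau^{-1})$ is a bipartite map, with graph $\Gamma(\gamma,\Pi(\tau))$ and with $\#(\gamma\tau^{-1})$ faces. Let $g\ge0$ be the sum of the genera of its components. The graph $\Gamma(\gamma,\pi)$ is obtained by merging black vertices, which raises the first Betti number by
\[
L=\#(\tau)-\#(\pi)-\#(\Pi(\gamma)\vee\Pi(\tau))+\#(\pi\vee\Pi(\gamma))\ge0 .
\]
Euler's formula gives $\Delta(\gamma;\pi,\tau)=2g+2L$. So $\Delta\ge0$, and $\Delta=0$ means $g=L=0$, which is the form of the condition used in \cite{Lionni}.

To \emph{split} a white vertex is to multiply $\gamma$ by a transposition of two elements of that cycle. It is a \emph{cut-vertex} if some splitting raises the number of components. A connected map with no white cut-vertex is a \emph{non-separable hypermap}.

Let $\NC(\gamma)$ be the set of permutations obtained from $\gamma$ by successive splittings. We use its standard description \cite{Biane}. It consists of the $\sigma$ such that $\Pi(\sigma)\le\Pi(\gamma)$ and $(\gamma,\sigma^{-1})$ is planar. The map $\sigma\mapsto\Pi(\sigma)$ is a bijection onto the refinements of $\Pi(\gamma)$ that are non-crossing on each cycle, and it turns successive splitting into refinement. In particular, $\NC(\gamma)$ is closed under common refinement.

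\subsection{Factorization}

For a symmetric family $h_{a_1,\dots,a_q}$, define $h(\rho,\sigma)$ as for $\kappa$, and let $\beta_\lambda$ be the sum of $h(\rho,\sigma)$ over the pairs admissible for $\gamma_\lambda$ with $\sigma\in\NC(\gamma_\lambda)$. Let $B_p$ and $H_q$ be the generating functions of $\beta$ and $h$, with constant term $1$ at first order.

\begin{theorem}[\cite{Lionni}]\label{thm:facto}
\begin{enumerate}
\item[(i)] For any $h$, we have $H_1(XB_1(X))=B_1(X)$, and for $p\ge2$,
\[
B_p=\sum_{T\in\cG_p}\cO_T\Bigl[\prod_{I\in\cI(T)}H_{|I|}(Y_I)\Bigr],
\]
where $\cO_T$ is formed with $B_1$ in place of $M_1$.
\item[(ii)] Let $h_\mu$ be the sum of $\kappa(\pi,\tau)$ over the pairs admissible for $\gamma_\mu$ such that all components of the map $(\gamma_\mu,\tau^{-1})$ are non-separable hypermaps. Then $\beta_\lambda=\varphi_\lambda$ for all $\lambda$.
\end{enumerate}
\end{theorem}

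In \cite{Lionni} the terms of $h_\mu$ are sorted by the partition of the white vertices into components. The partition into singletons gives $\kappa_\mu$, and the others give the corrections.

\begin{proof}
(i) An admissible pair $(\rho,\sigma)$ has $\Pi(\sigma)\le\Pi(\gamma)$ exactly when its system has no link. This follows from (a) and (b) in one direction, and from (c) in the other, since a link joins two different paths. So Sec.~\ref{sec:funct} applies with the link term omitted. Lemma~\ref{lem:neg} is not needed, because every term is now a power series divisible by $X_1\cdots X_p$.

(ii) Write $\gamma=\gamma_\lambda$, and fix $\pi\ge\Pi(\tau)$ with $\pi\vee\Pi(\gamma)=1_n$. Call $\sigma\in\NC(\gamma)$ a \emph{cut} if it breaks no circuit of $\Gamma(\gamma,\pi)$: whenever a circuit passes through a white vertex, its two edges there lie in the same cycle of $\sigma$. A single splitting breaks no circuit if and only if it raises the number of components. So, with $\rho=\pi\vee\Pi(\sigma)$, the permutation $\sigma$ is a cut if and only if $\#(\rho)-1=\#(\sigma)-p$. This says that $L=0$ for the pair $(\rho,\sigma)$, that is, that $(\rho,\sigma)$ is admissible for $\gamma$.

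A splitting that creates a component also creates a face, since undoing it merges two faces in different components. It therefore leaves \eqref{eq:Delta} unchanged. Thus $\Delta(\sigma;\pi,\tau)=\Delta(\gamma;\pi,\tau)$ for every cut $\sigma$.

The common refinement of two cuts is a cut, so there is a finest cut. It is the only cut $\sigma$ for which $\Gamma(\sigma,\pi)$ has no white cut-vertex. When $\Delta(\sigma;\pi,\tau)=0$, we have $L=0$, so this graph and the map $(\sigma,\tau^{-1})$ have the same cycle space. They then have the same circuits, and the same white cut-vertices.

Grouping the terms of \eqref{eq:mc} by their finest cut $\sigma$ and by $\rho$, we obtain a sum over the admissible $(\rho,\sigma)$ with $\sigma\in\NC(\gamma)$. The inner sum runs over all $(\pi,\tau)$ such that $\pi\vee\Pi(\sigma)=\rho$, $\Delta(\sigma;\pi,\tau)=0$, and $(\sigma,\tau^{-1})$ has no white cut-vertex. As $\Delta(\sigma;\pi,\tau)$ is a sum of non-negative terms, one for each block of $\rho$, the inner sum factorizes over these blocks. It equals $h(\rho,\sigma)$.
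\end{proof}

\subsection{Simplifications}

Let $H_q$ be as in (ii). If all cumulants of order at least two vanish, only $\pi=\Pi(\tau)$ contributes to $h_\mu$. Then $H_q$ reduces to the generating function $\tilde C_q$ of planar non-separable hypermaps with $q$ white vertices, in which a black vertex of valency $a$ has weight $\kappa_a$.

\begin{corollary}
For every $p\ge3$,
\[
\sum_{T\in\cG_p}\cO_T\Bigl[\prod_{I\in\cI(T)}H_{|I|}(Y_I)-\prod_{I\in\cI(T)}C^+_{|I|}(Y_I)\Bigr]=0 .
\]
In particular,
\[
\sum_{T\in\cG_p}\cO_T\Bigl[\prod_{I\in\cI(T)}\tilde C_{|I|}(Y_I)\Bigr]
=\sum_{\substack{T\in\cG_p\\ |I|=2\ \forall I\in\cI(T)}}\cO_T\Bigl[\prod_{\{i,j\}\in\cI(T)}\frac{Y_iY_j}{(Y_i-Y_j)^2}\Bigr].
\]
\end{corollary}

\begin{proof}
Thms.~\ref{thm:main} and~\ref{thm:facto} give two expressions for $M_p$, whose difference is the first identity. The cumulants are arbitrary, so we may set those of order at least two to zero. This gives the second identity.
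\end{proof}

The first identity is the cancellation to which \cite[Sec.~5.2]{Lionni} reduces the problem. The second is the recursion for $\tilde C_p$ expected there.

\end{document}
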